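\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\lm}[1]{\mathbb{L}^2(#1)}
\setlist[enumerate,1]{label=(\roman*)}

\title{Timelike Rauch comparison via radar distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grant--Kunzinger--Ohanyan--Schinnerl--Steinbauer proved a weak Rauch theorem for Lorentzian pre-length spaces: under a timelike upper curvature bound $\kappa$, a timelike geodesic with symmetrically conjugate endpoints cannot be shorter than $D_\kappa$. We give a short proof under the same hypotheses. It rests on the fact that contraction towards a point preserves the chronological order. Applied twice, this shows that the radar distance between nearby geodesics satisfies, asymptotically, the same three-point inequality as the norm of a Jacobi field. No angles are needed, and the argument also gives a Rauch-type growth estimate.
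\end{abstract}

\noindent\textit{Mathematics Subject Classification 2020:} 53B30 (primary); 53C22, 53C23 (secondary).

\noindent\textit{Keywords:} Lorentzian pre-length space, conjugate points, Rauch comparison, radar distance.

\section{Introduction}

The Lorentzian pre-length spaces of Kunzinger--S\"amann~\cite{KS} carry a notion of timelike curvature bound, but they have no Jacobi fields. Conjugate points therefore have to be detected by families of geodesics. For metric spaces this was worked out by Shankar--Sormani~\cite{SS}, and the Lorentzian theory is due to Grant--Kunzinger--Ohanyan--Schinnerl--Steinbauer~\cite{GKOSS}. The endpoints of a timelike geodesic $\gamma$ are called \emph{symmetrically conjugate} if $\gamma$ is a limit of pairs of distinct timelike geodesics with common endpoints.

The main comparison result of~\cite{GKOSS} is the weak timelike Rauch theorem \cite[Thm.~4.1]{GKOSS}. It says that such a $\gamma$ has length at least $D_\kappa$ when the timelike curvature is bounded above by $\kappa$.\footnote{$D_\kappa$ equals $\pi/\sqrt{-\kappa}$ if $\kappa$ is negative, and $\infty$ otherwise.} The only proof we know of is the original one. It fills the gap between two competing geodesics with a strip of triangles, and uses angle monotonicity and expansions of the law of cosines to relate three comparison angles at each vertex. The strip is then laid out in the model plane, where its boundary curves are straightened corner by corner under the control of an auxiliary function.

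In this article we prove the same theorem (Theorem~\ref{thm:weak}) by working with the chronological order. We measure the distance from a point $z$ to a geodesic $\alpha$ by the proper time that elapses on $\alpha$ between sending a signal to $z$ and receiving the echo. Because the model plane is conformally flat in polar coordinates, triangle comparison shows at once that contraction towards a point preserves $\ll$. Two contractions carry such signals from the ends of a short arc to a point in between. This gives a three-point inequality for the radar distance, and an induction along $\gamma$ finishes the proof.

The argument involves no angles, no law of cosines and no gluing of triangles, and it treats all values of $\kappa$ together. Apart from elementary properties of the length functional, it uses only the existence of comparison triangles and polar coordinates in the model plane. It also proves more. Theorem~\ref{thm:rauch} is an asymptotic growth estimate for the separation of nearby geodesics, of the kind asked for in \cite[Sec.~5]{GKOSS}.

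Several ingredients have predecessors. Radar distance is classical in relativity; see Perlick~\cite{Per}. Er\"os--Gieger~\cite{EG} use timelike diamonds with tips on a geodesic to control nearby geodesics in their Cartan--Hadamard theorem. For $\kappa=0$, our Lemma~\ref{lem:contraction} is a special case of the concavity of $\tau$; see \cite[Prop.~6.1]{BKR} and \cite[Rem.~2.2]{EG}. Cutting a quadrilateral along a diagonal is the usual way to prove convexity of a CAT$(0)$ metric \cite[Prop.~II.2.2]{BH}. The metric counterpart of Theorem~\ref{thm:rauch} is the relative Rauch theorem of \cite[Sec.~10]{SS}.

Section~\ref{sec:geodesics} fixes the setting and introduces the contractions. Section~\ref{sec:radar} defines the radar distance and proves the three-point inequality. The two Rauch theorems are deduced in Section~\ref{sec:applications}, and Section~\ref{sec:outlook} mentions two remaining questions.

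\section{Geodesics under an upper curvature bound}\label{sec:geodesics}

\subsection{Preliminaries}

Our conventions are those of~\cite{GKOSS}. A \emph{Lorentzian pre-length space} is a metric space $(X,d)$ with a preorder $\leq$, a transitive relation $\ll$ contained in $\leq$, and a lower semicontinuous function $\tau\colon X^2\to[0,\infty]$. The function $\tau$ vanishes off $\leq$, is positive exactly on $\ll$, and satisfies $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ for $x\leq y\leq z$. In particular, $\ll$ is open.

A \emph{causal} (resp.\ \emph{timelike}) curve is a nowhere constant Lipschitz curve $\gamma$ with $\gamma(s)\leq\gamma(t)$ (resp.\ $\gamma(s)\ll\gamma(t)$) for $s<t$. Its length $L_\tau(\gamma)$ is the infimum of $\sum_i\tau(\gamma(t_{i-1}),\gamma(t_i))$ over all partitions. It is a \emph{maximizer} if its length is the time separation of its endpoints, and a \emph{geodesic} if it is locally a maximizer. Along a maximizer of finite length, $\tau$ is additive and all subarcs are maximizers. We identify curves that differ by an increasing homeomorphism of parameter intervals, and we allow the resulting parametrizations even if they are not Lipschitz.

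Let $\lm\kappa$ be the simply connected Lorentzian model plane of curvature $\kappa$, with time separation $\bar\tau$. A \emph{timelike triangle} consists of points $x\ll y\ll z$ and three timelike maximizers joining them. If $\tau(x,z)<D_\kappa$, there is a \emph{comparison triangle} in $\lm\kappa$ with the same side lengths \cite[Lem.~4.6]{KS}. Points on corresponding sides are matched by their time separation from the vertices.

\begin{Definition}[Timelike upper curvature bound]
$X$ has \emph{timelike curvature bounded above by $\kappa$} if each point has a \emph{comparison neighborhood} $V$, meaning that:
\begin{enumerate}
\item $V^2\cap\{\tau<D_\kappa\}$ is open in $X^2$, and $\tau$ is continuous on it;
\item distinct points $x\leq y$ of $V$ with $\tau(x,y)<D_\kappa$ are joined by a maximizer in $V$;
\item $\tau(p,q)\geq\bar\tau(\bar p,\bar q)$ whenever $p,q$ lie on a timelike triangle in $V$ and $\bar p,\bar q$ are the matching points of a comparison triangle.
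\end{enumerate}
\end{Definition}

\begin{Definition}[Symmetric conjugacy]\label{def:conjugate}
The endpoints of a timelike geodesic $\gamma$ are \emph{symmetrically conjugate} if there are timelike geodesics $\alpha_n\neq\beta_n$, with a common initial point and a common final point for each $n$, such that both sequences converge to $\gamma$ in the Fr\'echet distance and in length.
\end{Definition}

The Fr\'echet distance is the infimum of the uniform distance over all parametrizations. Thus, given a parametrization of $\gamma$, we can parametrize $\alpha_n$ and $\beta_n$ so that they converge to it uniformly.

\emph{From now on}, $X$ satisfies the hypotheses of \cite[Thm.~4.1]{GKOSS}. That is, it has timelike curvature bounded above by $\kappa\in\R$, and it is
\begin{itemize}
\item[$-$] \emph{chronological}: $x\ll x$ never holds;
\item[$-$] \emph{strongly causal}: the diamonds $\{z:x\ll z\ll y\}$ are a subbase of the topology;
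\item[$-$] \emph{regular}: maximizers between timelike related points are timelike;
\item[$-$] \emph{locally timelike maximizing}: each point has a neighborhood in which all timelike geodesics are maximizers.
\end{itemize}
We write $x\preceq y$ if $x\ll y$ or $x=y$. This is a partial order. For $x\preceq y$ we put $|xy|=|yx|\coloneqq\tau(x,y)$.

\subsection{Small sets}

\begin{Definition}[Small sets]
An open set $U\subseteq X$ is \emph{small} if
\begin{enumerate}[(a)]
\item $U$ lies in a comparison neighborhood, and $\tau<D_\kappa$ on $U^2$;
\item every timelike geodesic in $U$ is a maximizer;
\item $x\preceq z\preceq y$ and $x,y\in U$ imply $z\in U$.
\end{enumerate}
\end{Definition}

Small sets form a base of the topology. Indeed, since $\tau(p,p)=0$, every sufficiently small neighborhood of a point $p$ satisfies (a) and (b), and finite intersections of diamonds satisfy (c).

On a small set, $\tau$ is continuous. By cutting a timelike geodesic $\gamma$ into finitely many arcs in small sets, we see that it has finite length and can be parametrized by $\tau$-arclength. Then $\tau(\gamma(s),\gamma(t))=t-s$ whenever $s\leq t$ and $\gamma([s,t])$ lies in a small set.

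The next fact is known \cite[Thm.~4.7]{BNR}; we include its short proof.

\begin{Lemma}[Local uniqueness]\label{lem:unique}
Points $x\ll y$ of a small set $U$ are joined by exactly one timelike geodesic. It is a maximizer and lies in $U$. We denote it by $[x,y]$ or $[y,x]$.
\end{Lemma}

\begin{proof}
Existence follows from (a) and regularity. Let $\xi,\eta$ be timelike geodesics from $x$ to $y$, parametrized by arclength. They lie in $U$ by (c) and are maximizers by (b). For $0<s<|xy|$, they form a triangle with vertices $x,\xi(s),y$ whose comparison triangle is a single segment. Hence $\eta(s-\varepsilon)\ll\xi(s)\ll\eta(s+\varepsilon)$ for all small $\varepsilon>0$. By (c), every small neighborhood of $\eta(s)$ contains $\xi(s)$, so $\xi(s)=\eta(s)$.
\end{proof}

\subsection{Contractions}

Let $S$ be the solution of $S''=\kappa S$ with $S(0)=0$ and $S'(0)=1$, and let $G$ be a primitive of $1/S$ on $(0,D_\kappa)$. Then $G$ is strictly increasing and tends to $-\infty$ at $0$. For $\kappa=-1,0,1$ one may take $G(r)=\log\tan\frac r2$, $\log r$ and $\log\tanh\frac r2$, respectively. We abbreviate $G(|xy|)$ to $G|xy|$.

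\begin{Definition}[Contractions]
Let $U$ be small, $o\in U$ and $\sigma\geq0$. The \emph{contraction towards $o$ by $\sigma$} sends each $w\in U$ that is timelike related to $o$ to the point $w'\in[o,w]$ with
\[
G|ow'|=G|ow|-\sigma .
\]
\end{Definition}

\begin{Lemma}[Contractions preserve the order]\label{lem:contraction}
Let $v,w\in U$ lie both in the chronological future of $o$, or both in its chronological past. If $v\preceq w$, then $v'\preceq w'$.
\end{Lemma}

\begin{proof}
The case $v=w$ is trivial, so by time symmetry we may assume $o\ll v\ll w$. Take a comparison triangle $\bar o,\bar v,\bar w$. The region $\{0<\bar\tau(\bar o,\cdot)<D_\kappa\}$ of $\lm\kappa$ contains the side from $\bar v$ to $\bar w$. It carries geodesic polar coordinates $(r,\theta)\in(0,D_\kappa)\times\R$, in which the metric is
\[
-dr^2+S(r)^2\,d\theta^2=S(r)^2\,(-dG^2+d\theta^2).
\]
The translation $(G,\theta)\mapsto(G-\sigma,\theta)$ therefore maps that side to a future-directed timelike curve. This curve runs from the point $\bar v'$ matching $v'$ to the point $\bar w'$ matching $w'$. Hence $\tau(v',w')\geq\bar\tau(\bar v',\bar w')>0$.
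\end{proof}

\section{Radar distance}\label{sec:radar}

\subsection{Brackets}

\begin{Definition}[Radar distance]
A \emph{bracket} of a point $z$ on a timelike curve $\alpha$ is a pair of points $a,a'$ of $\alpha$ with $a\preceq z\preceq a'$. Its \emph{width} is $|aa'|$. The \emph{radar distance} $\rho(z,\alpha)\in[0,\infty]$ is the infimum of the widths of all such brackets.
\end{Definition}

If $\alpha$ is a timelike line in Minkowski space, then $\rho(z,\alpha)$ is twice the spatial distance from $z$ to $\alpha$ in the rest frame of $\alpha$.

\begin{Lemma}[Thin brackets]\label{lem:thin}
Let timelike curves $\alpha_n\colon[0,L]\to X$ converge uniformly to a timelike curve $\gamma$, and let $z_n\to z$.
\begin{enumerate}
\item If $z_n$ has brackets $(a_n,a_n')$ on $\alpha_n$ whose widths tend to $0$, then $z$ lies on $\gamma$ and $a_n,a_n'\to z$. In particular, a point has radar distance $0$ from a timelike curve only if it lies on that curve.
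\item If $z=\gamma(t)$ with $0<t<L$, then $\rho(z_n,\alpha_n)\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Write $a_n=\alpha_n(s_n)$ and $a_n'=\alpha_n(s_n')$, so that $s_n\leq s_n'$. Consider any subsequence along which $s_n\to s$ and $s_n'\to s'$. Lower semicontinuity gives $\tau(\gamma(s),\gamma(s'))=0$, so $s=s'$. Every small neighborhood of $\gamma(s)$ then eventually contains $a_n$ and $a_n'$, and hence $z_n$. Thus $z=\gamma(s)$, which proves the first claim. The second is the case where $\alpha_n$ and $z_n$ do not depend on $n$.

(ii) Since $\ll$ is open, $\alpha_n(t-\varepsilon)\ll z_n\ll\alpha_n(t+\varepsilon)$ for fixed small $\varepsilon>0$ and large $n$. Now use that $\tau$ is continuous at $(z,z)$ and vanishes there.
\end{proof}

\subsection{The three-point inequality}

Let $\gamma\colon[0,L]\to X$ be a timelike geodesic parametrized by arclength. Let $\alpha_n,\beta_n\colon[0,L]\to X$ be timelike geodesics, in any parametrization, that converge uniformly to $\gamma$. Their \emph{separation} is
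\begin{equation}\label{eq:separation}
r_n(t)\coloneqq\rho(\alpha_n(t),\beta_n)+\rho(\beta_n(t),\alpha_n).
\end{equation}
It vanishes if $\alpha_n(t)=\beta_n(t)$. By Lemma~\ref{lem:thin}(ii), it tends to $0$ for each $t\in(0,L)$. Below, $o(1)$ always refers to $n\to\infty$.

\begin{Proposition}[Three-point inequality]\label{prop:three}
Let $h,k>0$ be such that $\gamma([t-h,t+k])$ lies in a small set $U$, and suppose that $r_n(t-h)$ and $r_n(t+k)$ tend to $0$. Then
\[
r_n(t)\leq(1+o(1))\,\frac{S(k)\,r_n(t-h)+S(h)\,r_n(t+k)}{S(h+k)} .
\]
\end{Proposition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=2.8cm,y=0.52cm,font=\small]
\draw[thick] (0,-1.4)--(0,9.6) node[above]{$\alpha_n$};
\draw[thick] (1,-1.4)--(1,9.6) node[above]{$\beta_n$};
\draw (0,0)--(1,8);
\draw[dashed] (1,-1)--(0,0)--(1,1);
\draw[dashed] (0,7)--(1,8)--(0,9);
\draw[dashed] (0,3)--(1,4)--(0,5);
\foreach \a/\b in {0/0,0/3,0/5,0/7,0/9,1/-1,1/1,1/4,1/8,0.4286/3.4286,0.5556/4.4444}
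  \fill (\a,\b) circle (1.4pt);
\node[left] at (0,0) {$x$};
\node[left] at (0,3) {$c_1$};
\node[left] at (0,5) {$c_2$};
\node[left] at (0,7) {$a_1$};
\node[left] at (0,9) {$a_2$};
\node[right] at (1,-1) {$b_1$};
\node[right] at (1,1) {$b_2$};
\node[right] at (1,4) {$z$};
\node[right] at (1,8) {$y$};
\node[below right] at (0.41,3.43) {$m_1$};
\node[right] at (0.6,4.75) {$m_2$};
\end{tikzpicture}
\caption{Proof of Proposition~\ref{prop:three}. Time runs upwards, and dashed segments stand for the relation $\preceq$. Contracting towards $y$ produces $m_1,m_2$, and contracting towards $x$ produces $c_1,c_2$.}
\label{fig:three}
\end{figure}

\begin{proof}
Put $x=\alpha_n(t-h)$, $z=\beta_n(t)$ and $y=\beta_n(t+k)$. We omit the index $n$ from all points; see Figure~\ref{fig:three}. Choose a bracket $(b_1,b_2)$ of $x$ on $\beta_n$ and a bracket $(a_1,a_2)$ of $y$ on $\alpha_n$ with
\[
|b_1b_2|\leq(1+\tfrac1n)\rho(x,\beta_n),\qquad |a_1a_2|\leq(1+\tfrac1n)\rho(y,\alpha_n).
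\]
If a radar distance is $0$, the point lies on the curve and we bracket it by itself.

By Lemma~\ref{lem:thin}(i), $b_j\to\gamma(t-h)$ and $a_j\to\gamma(t+k)$ for $j=1,2$. So for large $n$ all these points lie in $U$, with $b_2\ll z$ and $x\ll a_1$. By Lemma~\ref{lem:unique}, $[b_j,y]$ is an arc of $\beta_n$ through $z$, and $[x,a_j]$ is an arc of $\alpha_n$. Moreover,
\[
|xy|,\ |yb_j|,\ |xa_j|\to h+k,\qquad |yz|\to k .
\]
We will use the mean value theorem in the form
\begin{equation}\label{eq:mvt}
G(v)-G(u)=(1+o(1))\,\frac{v-u}{S(\ell)}\qquad\text{if } u,v\to\ell\in(0,D_\kappa).
\end{equation}

\emph{Step 1: contract towards $y$.} Let $m_1\in[x,y]$ be the image of $x$ under the contraction that sends $b_2$ to $z$. Let $m_2\in[x,y]$ be its image under the contraction that sends $b_1$ to $z$. Since $b_1\preceq x\preceq b_2$, Lemma~\ref{lem:contraction} gives $m_1\preceq z\preceq m_2$. By construction,
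\[
G|ym_1|=G|yz|+G|yx|-G|yb_2|,\qquad G|ym_2|=G|yz|+G|yx|-G|yb_1| .
\]
Hence $|ym_j|\to k$, and so $|xm_j|\to h$. Subtracting the two identities and applying~\eqref{eq:mvt}, we get
\begin{equation}\label{eq:step1}
\frac{|m_1m_2|}{S(k)}=(1+o(1))\,\frac{|b_1b_2|}{S(h+k)} .
\end{equation}

\emph{Step 2: contract towards $x$.} Let $c_j\in[x,a_j]$ be the image of $a_j$ under the contraction that sends $y$ to $m_j$. Since $a_1\preceq y\preceq a_2$, Lemma~\ref{lem:contraction} gives
\[
c_1\preceq m_1\preceq z\preceq m_2\preceq c_2 ,
\]
so $(c_1,c_2)$ is a bracket of $z$ on $\alpha_n$. By construction,
\[
G|xc_j|=G|xm_j|+G|xa_j|-G|xy|\qquad(j=1,2).
\]
Hence $|xc_j|\to h$. Subtracting and applying~\eqref{eq:mvt} again, we get
\begin{equation}\label{eq:step2}
\frac{|c_1c_2|}{S(h)}=(1+o(1))\left(\frac{|m_1m_2|}{S(h)}+\frac{|a_1a_2|}{S(h+k)}\right).
\end{equation}

Together, \eqref{eq:step1} and~\eqref{eq:step2} yield
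\[
\rho(z,\alpha_n)\leq|c_1c_2|\leq(1+o(1))\,\frac{S(k)\,\rho(x,\beta_n)+S(h)\,\rho(y,\alpha_n)}{S(h+k)} .
\]
Adding the same inequality with $\alpha_n$ and $\beta_n$ interchanged proves the claim.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Growth of the separation}

The classical Rauch theorem says that $|J|/S$ is nondecreasing on $(0,D_\kappa)$ for a normal Jacobi field $J$ with $J(0)=0$. The separation behaves in the same way.

\begin{Theorem}[Rauch comparison for the radar distance]\label{thm:rauch}
Let $\gamma,\alpha_n,\beta_n$ and $r_n$ be as in~\eqref{eq:separation}, with $\alpha_n(0)=\beta_n(0)$. Let $0<s<t\leq L$ and $t<D_\kappa$. If $t=L$, assume also that $\alpha_n(L)=\beta_n(L)$. Then
\[
\frac{r_n(s)}{S(s)}\leq(1+o(1))\,\frac{r_n(t)}{S(t)} .
\]
\end{Theorem}

\begin{proof}
Choose a partition $0=t_0<\dots<t_N=t$ that contains $s$ and is so fine that each $\gamma([t_{i-1},t_{i+1}])$ lies in a small set. We have $r_n(t_0)=0$, and $r_n(t_i)\to0$ for every $i$. Since $t<D_\kappa$, we have $S(t_i)>0$ for $i\geq1$. Put $f_i=r_n(t_i)/S(t_i)$ for $i\geq1$, and $f_0=0$.

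For $0<i<N$, let $h=t_i-t_{i-1}$ and $k=t_{i+1}-t_i$. The addition formula for $S$ gives
\[
S(h+k)S(t_i)=S(k)S(t_{i-1})+S(h)S(t_{i+1}).
\]
Proposition~\ref{prop:three} therefore reads
\[
f_i\leq(1+o(1))\bigl((1-q_i)f_{i-1}+q_if_{i+1}\bigr),\qquad
q_i\coloneqq\frac{S(h)S(t_{i+1})}{S(h+k)S(t_i)}\in(0,1],
\]
where $q_i$ does not depend on $n$. If $f_{i-1}\leq(1+o(1))f_i$, this gives $(q_i+o(1))f_i\leq(q_i+o(1))f_{i+1}$, and hence $f_i\leq(1+o(1))f_{i+1}$. Since $f_0\leq f_1$, the last inequality holds for all $i<N$ by induction. Chaining these inequalities from $s$ to $t$ completes the proof.
\end{proof}

\subsection{The location of conjugate points}

\begin{Theorem}[Weak timelike Rauch comparison, {\cite[Thm.~4.1]{GKOSS}}]\label{thm:weak}
Suppose that the Lorentzian pre-length space $X$ is chronological, strongly causal, regular and locally timelike maximizing, and has timelike curvature bounded above by $\kappa$. If the endpoints of a timelike geodesic $\gamma$ are symmetrically conjugate, then $L_\tau(\gamma)\geq D_\kappa$.
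\end{Theorem}

\begin{proof}
Suppose that $L\coloneqq L_\tau(\gamma)<D_\kappa$. Parametrize $\gamma$ by arclength, and parametrize the geodesics $\alpha_n\neq\beta_n$ of Definition~\ref{def:conjugate} so that they converge uniformly to $\gamma$. Fix a partition $0=t_0<\dots<t_N=L$ such that each $\gamma([t_{i-1},t_i])$ lies in a small set $U_i$.

Since $r_n(0)=r_n(L)=0$, Theorem~\ref{thm:rauch} with $t=L$ shows that $r_n(t_i)=0$ for all $i$ once $n$ is large. By Lemma~\ref{lem:thin}(i), the points $\beta_n(t_0)\ll\dots\ll\beta_n(t_N)$ then lie on $\alpha_n$, and by chronology they occur there in this order. For large $n$, both $\beta_n(t_{i-1})$ and $\beta_n(t_i)$ lie in $U_i$, so the arcs of $\alpha_n$ and $\beta_n$ between them coincide by Lemma~\ref{lem:unique}. Hence $\alpha_n=\beta_n$ up to reparametrization, a contradiction.
\end{proof}

\section{Outlook}\label{sec:outlook}

Triangle comparison entered only through Lemmas~\ref{lem:unique} and~\ref{lem:contraction}, and there only through the implication $\bar p\ll\bar q\Rightarrow p\ll q$. Local uniqueness and the order-preserving property of contractions could thus serve as a weaker curvature condition under which both theorems hold. It would be interesting to know which Finsler spacetimes satisfy it.

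Our argument addresses only the uniqueness of nearby geodesics. Their existence was established for $\kappa=0$ in \cite[Thm.~3.1]{EG}, under additional assumptions that include global hyperbolicity. One may ask whether the radar distance also gives a short existence proof near geodesics of length less than $D_\kappa$ when $\kappa<0$.

\end{document}
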